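\documentclass[a4paper,10pt,twoside]{amsart}

\usepackage[marginratio=1:1,height=597pt,width=460pt,tmargin=117pt]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bI}{\mathbf I}
\newcommand{\Det}{\mathrm{det}}
\newcommand{\mat}[4]{\begin{psmallmatrix}#1&#2\\{}#3&#4\end{psmallmatrix}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
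\numberwithin{equation}{section}

\title[A uniform construction of nonadmissible representations]
{A short uniform construction of nonadmissible irreducible representations
of $p$-adic $\mathrm{GL}_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Le and Singh on irreducible smooth
mod $p$ representations of $\GL_n(F)$, for $F\neq\mathbb Q_p$ and $p>7$, which
are nonadmissible, have a prescribed division algebra of endomorphisms, and
may lack a central character or a Hecke eigenvalue. One construction serves
for all such fields $F$. It deforms an admissible representation of
Pa\v{s}k\={u}nas, and the hypothesis $F\neq\mathbb Q_p$ enters only through the
vanishing of a power sum over the residue field. The proof also gives such
representations of $\GL_3(F)$ with a central character and no Hecke eigenvalue.
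\end{abstract}

\maketitle

\section{Introduction}

Throughout, $F$ is a nonarchimedean local field and $k$ is its residue field,
of characteristic $p$. For a smooth $\overline{\mathbb F}_p$-representation of
$\GL_2(\mathbb Q_p)$, irreducibility forces admissibility
\cite{BL94,Bre03,Ber12}. For other fields $F$ it need not even force the
existence of a central character.

\begin{theorem}\label{thm:main}
Suppose that $p\geq7$, $F\neq\mathbb Q_p$ and $n\geq2$. If $n>2$, suppose also
that $k\neq\mathbb F_7$. Let $E$ be a field containing $k$.
\begin{enumerate}
\item If $E$ is countable, then some irreducible smooth $E$-representation of
$\GL_n(F)$ has no central character.
\item Every division $E$-algebra $D$ of finite or countable dimension is
isomorphic, as an $E$-algebra, to the endomorphism algebra of a nonadmissible
irreducible smooth $E$-representation $\rho$ of $\GL_n(F)$. Writing $C$ for the
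center of $D$, we can impose any one of the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\rho$ has a central character and a Hecke eigenvalue;
\item $\rho$ has neither, provided that $C\neq E$;
\item $\rho$ has a central character and no Hecke eigenvalue, provided that
$C\neq E$ and $n\geq3$.
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
For $p>7$, and with $n>3$ in (c), this is the main theorem of Le and Singh
\cite[Theorem~1.1]{LS26}, who also treat $(n,p)=(2,7)$. The case $n=3$ of (c)
appears to be new.
\end{remark}

The known proof has two halves. For $k\neq\mathbb F_p$ it is due to Le
\cite{Le24}, following \cite{Le19,GS20,GLS23}, and uses modules spliced from
principal series of $\GL_2(k)$. For $k=\mathbb F_p$, Le and Singh determine the
submodule structure of an induced representation of $\GL_2(\cO/\varpi^2)$ and
glue infinitely many quotients of such modules along their socles. In both
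halves, the resulting infinite-dimensional diagram must then be embedded in a
representation of $\GL_2(F)$.

We start instead from an admissible representation $J$ of $\GL_2(F)$, and show
by one computation that four explicit vectors of $J$ are zero
(Proposition~\ref{prop:vanishing}). Given a vector space $M$, we then perturb
the action on $J\otimes M$ so that these four relations acquire arbitrary
endomorphisms of $M$ as right-hand sides (Proposition~\ref{prop:deform}). This
reduces the case $n=2$ to finding two operators with no common invariant
subspace. No extension groups are computed, no diagram is glued or embedded,
and none of the results of the papers just cited is used. For $n>2$ we induce
from a maximal parabolic subgroup and read off irreducibility and endomorphisms
on the open cell. This replaces the comparison of compact and parabolic
induction and the full faithfulness theorem used in \cite{Le24,LS26}.

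\subsection{Related work}

Several ingredients have earlier sources. The representation $J$ is that of
Pa\v{s}k\={u}nas \cite{Pas04}. For ramified $F$, the vector in
Proposition~\ref{prop:vanishing} is one of the pro-$p$ Iwahori invariants of the
universal supersingular module found by Schein \cite{Sch14} and Hendel
\cite{Hen19}; we observe that in $J$ it is invariant for unramified
$F\neq\mathbb Q_p$ as well. When $k=\mathbb F_p$, the proposition takes the
place of the diamond module of Le, Le Hung and Wu \cite[\S2]{LS26}, and our six
weights and the two cycles \eqref{eq:cycles} are taken from \cite[\S3]{LS26}.

The freedom in the action of the Iwahori normalizer on an injective envelope
was exploited by Hu \cite{Hu10}. Huang \cite{Hua26} conjugates this action by an
Iwahori-equivariant automorphism, as we do. He starts from an explicit diagram
of level $\varpi^2$, and obtains nonadmissible irreducible representations of
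$\GL_2(F)$ for totally ramified $F\neq\mathbb Q_p$. His result and that of
\cite{Le24} allow $p=5$, which ours does not. Weighted shifts and division
algebra coefficients come from \cite{Le19,Le24}, and the use of parabolic
induction from \cite{GLS23}. Arguments on the open cell are classical; see
\cite{Vig08} for mod $p$ principal series.

\subsection{AI statement}

This paper was written by Claude, an AI model.

\subsection{Notation and conventions}\label{sec:notation}

We keep the hypotheses and the notation $E,D,C$ of Theorem~\ref{thm:main}.
Representations are smooth, and representations, subspaces and tensor products
are over $E$ unless we say otherwise. Let $\cO$ be the ring of integers of $F$,
$\varpi$ a uniformizer and $q=\#k$. We write $\bar a$ for the reduction of
$a\in\cO$ and $[\lambda]$ for the Teichm\"uller lift of $\lambda\in k$.

Put $G=\GL_2(F)$, $K=\GL_2(\cO)$ and $K_1=1+\varpi M_2(\cO)$. The subgroups
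$I$ and $I_1$ of $K$ consist of the matrices whose reductions are upper
triangular and upper unipotent, respectively. Thus $I=H\ltimes I_1$, where
$H=\{\diag([a],[d])\mid a,d\in k^\times\}$, and we identify characters of $I$
and of $H$. Put
\[
\Pi=\begin{pmatrix}0&1\\ \varpi&0\end{pmatrix},\qquad
g_\lambda=\begin{pmatrix}\varpi&[\lambda]\\0&1\end{pmatrix},\qquad
S=\sum_{\lambda\in k}\begin{pmatrix}[\lambda]&1\\1&0\end{pmatrix}\in E[K],
\qquad\text{so that}\quad S\Pi=\sum_{\lambda\in k}g_\lambda .
\]
Conjugation by $\Pi$ is the involution
$\mat ab{\varpi c}d\mapsto\mat dc{\varpi b}a$ of $I$, and $\eta^s$ denotes the
conjugate of a character $\eta$.

A \emph{weight} is an irreducible representation $V$ of $\GL_n(\cO)$. Weights
are absolutely irreducible and defined over $k$, and every nonzero
representation of $\GL_n(\cO)$ contains one. As in \cite{Le24}, an irreducible
representation $\rho$ of $\GL_n(F)$ \emph{has a Hecke eigenvalue} if, for some
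weight $V$, the space $\Hom_{\GL_n(\cO)}(V,\rho)$ contains an $E$-line stable
under $\cH(V)=\End_{\GL_n(F)}(\ind_{\GL_n(\cO)}^{\GL_n(F)}V)$. Central
characters are $E^\times$-valued. We use four standard facts about $\GL_2$.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:weights} Let $\mat abcd\in K$ act on $E[X,Y]$ by
$X\mapsto\bar aX+\bar cY$ and $Y\mapsto\bar bX+\bar dY$. For $0<r<q-1$, the
vector $X^r$ generates a weight $\Lambda(r)$. The monomials $X^{r-j}Y^j$ with
$p\nmid\binom rj$ form a basis of it, and $\Lambda(r)^{I_1}=EX^r$
\cite[\S1]{BL94}.
\item\label{F:ps} For a character $\eta$ of $I$, the representations
$\Ind_I^K\eta$ and $\Ind_I^K\eta^s$ have the same composition factors, counted
with multiplicity \cite[\S2]{BP12}.
\item\label{F:amalgam} Let $\Pi'$ be a linear automorphism of a
$K$-representation such that $\Pi'g=(\Pi g\Pi^{-1})\Pi'$ for $g\in I$ and
$(\Pi')^2$ commutes with $K$. Then the $K$-action extends to a $G$-action in
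which $\Pi$ acts by $\Pi'$. This expresses $G$ as the amalgam of $F^\times K$
and $\langle I,\Pi\rangle$ over $F^\times I$; see
\cite[Corollary~5.5.5]{Pas04}.
\item\label{F:hecke} For a weight $\sigma$ of $K$ with $\dim\sigma>1$, the
algebra $\cH(\sigma)$ is generated by the central elements $\varpi^{\pm1}$ and
an operator $T$ such that $(\varphi\cdot T)(v)=S\Pi\varphi(v)$ for
$v\in\sigma^{I_1}$ and every $K$-map $\varphi$ from $\sigma$ to a
$G$-representation \cite[\S3]{BL94}.
\end{enumerate}

\section{A vanishing relation}\label{sec:vanishing}

Let $\cA=\{-2,-1,0,1,2,3\}$ and $\cB=\{-1,0,2,3\}$. For $i\in\mathbb Z$ let
$\chi_i$ be the character $\diag([a],[d])\mapsto a^id^{1-i}$, so that
$\chi_i^s=\chi_{1-i}$. The $\chi_i$ with $i\in\cA$ are distinct because
$q\geq7$. Put
\[
(r_{-2},r_{-1},r_0,r_1,r_2,r_3)=(q-6,\,q-4,\,q-2,\,1,\,3,\,5).
\]
Then $r_i\equiv2i-1\pmod{q-1}$, $r_i+r_{1-i}=q-1$ and $p\nmid r_i$. For
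$i\in\cA$, the weight $\sigma_i=\Lambda(r_i)\otimes\Det^{1-i}$ contains
\[
v_i=X^{r_i},\qquad u_i=X^{r_i-1}Y\qquad\text{and}\qquad Y^{r_i},
\]
on which $H$ acts by $\chi_i$, $\chi_{i-1}$ and $\chi_{1-i}$, respectively. In
particular, the six weights are pairwise nonisomorphic. We have
\begin{equation}\label{eq:u}
gu_i=u_i+\bar b\,v_i\qquad\text{for }g=\mat ab{\varpi c}d\in I_1 .
\end{equation}

Let $J_i$ be an injective envelope of $\sigma_i$ among smooth
$K$-representations, and put $J=\bigoplus_{i\in\cA}J_i$. By Frobenius
reciprocity, $J_i|_I$ is injective and
\begin{equation}\label{eq:mult}
\dim\Hom_I(\eta,J_i)=[\Ind_I^K\eta:\sigma_i]
\end{equation}
for every character $\eta$ of $I$. The next two lemmas are well known, the
second being the construction of \cite{Pas04}.

\begin{lemma}\label{lem:z}
For $i\in\cA$, the weight $\sigma_i$ embeds in $\Ind_I^K\chi_{1-i}$, and $J_i$
contains an $I$-eigenvector $z_i$ of character $\chi_{1-i}$ with $Sz_i=v_i$.
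\end{lemma}

\begin{proof}
The coefficient of $Y^{r_i}$ is an $I$-map $\ell:\sigma_i\to\chi_{1-i}$. It
gives an embedding $v\mapsto\sum_{g\in K/I}g\otimes\ell(g^{-1}v)$ of $\sigma_i$
in $E[K]\otimes_{E[I]}\chi_{1-i}=\Ind_I^K\chi_{1-i}$, which sends $v_i$ to
$\pm S\otimes1$. Extend the inclusion $\sigma_i\subseteq J_i$ to
$\Ind_I^K\chi_{1-i}$, and let $z_i$ be the image of $\pm1\otimes1$.
\end{proof}

\begin{lemma}\label{lem:J}
The $K$-action on $J$ extends to a $G$-action such that $\varpi$ acts
trivially, each $J_i\oplus J_{1-i}$ is $G$-stable, and $\Pi v_i=v_{1-i}$ for all
$i\in\cA$.
\end{lemma}

\begin{proof}
We treat each $J'=J_i\oplus J_{1-i}$ separately. By \eqref{eq:mult} and
\ref{F:ps}, the characters $\eta$ and $\eta^s$ have the same finite multiplicity
in $(J')^{I_1}$. The element $-1\in K$ acts by $-1$ on the socle of $J'$, hence
on $J'$. So every $\eta$ which occurs has $\eta(-1)=-1$, and therefore
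$\eta\neq\eta^s$. It follows that $(J')^{I_1}$ has a basis of $H$-eigenvectors
which splits into pairs $\{b,b'\}$ with conjugate characters, one pair being
$\{v_i,v_{1-i}\}$.

Since $J'|_I$ is an injective envelope of $(J')^{I_1}$, it is a direct sum of
injective envelopes $J(b)$ of the lines $Eb$. For each pair, the uniqueness of
injective envelopes gives a linear bijection $\Pi':J(b)\to J(b')$ with
$\Pi'b=b'$ and $\Pi'g=(\Pi g\Pi^{-1})\Pi'$ for $g\in I$. Define $\Pi'$ on
$J(b')$ to be the inverse map, and apply \ref{F:amalgam}.
\end{proof}

Fix such an action. The hypothesis $F\neq\mathbb Q_p$ is used only in the
following proposition.

\begin{proposition}\label{prop:vanishing}
For $i\in\cB$ we have $S\Pi u_i=0$ in $J$.
\end{proposition}

\begin{proof}
Put $\xi=S\Pi u_i=\sum_\lambda g_\lambda u_i\in J_i\oplus J_{1-i}$ and
$r=r_{1-i}$. Note that $r\leq q-4$ and $r\not\equiv-1\pmod p$.

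\medskip\noindent\textbf{Step 1.} \textit{The group $I$ acts on $\xi$ by
$\chi_{i-1}$.}

\medskip
For $h=\diag([a],[d])$ we have $hg_\lambda=g_{a\lambda/d}h$, so
$h\xi=\chi_{i-1}(h)\xi$. Now take
\[
g=\begin{pmatrix}1+\varpi a&[\mu]+\varpi b\\ \varpi c&1+\varpi d\end{pmatrix}
\in I_1,\qquad a,b,c,d\in\cO,\quad\mu\in k.
\]
Multiplying out shows that $g_{\lambda+\mu}^{-1}\,g\,g_\lambda$ lies in $I_1$
and has upper right entry
\begin{equation}\label{eq:entry}
\frac{[\lambda]+[\mu]-[\lambda+\mu]}{\varpi}
+a[\lambda]+b-(c[\lambda]+d)[\lambda+\mu].
\end{equation}
Let $\beta(\lambda)\in k$ be the reduction of this entry. Raising the congruence
$[\lambda+\mu]^{q/p}\equiv[\lambda]^{q/p}+[\mu]^{q/p}\pmod\varpi$ to the $p$-th
power gives
\begin{equation}\label{eq:carry}
[\lambda+\mu]-[\lambda]-[\mu]\equiv
\sum_{0<l<p}\binom pl[\lambda]^{lq/p}[\mu]^{(p-l)q/p}\pmod{\varpi^2}.
\end{equation}
Since $F\neq\mathbb Q_p$, either $p\in\varpi^2\cO$, and the right side vanishes
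modulo $\varpi^2$, or $q>p$, and the exponents $lq/p$ are divisible by $p$. In
both cases $\beta(\lambda)$ is a linear combination of monomials $\lambda^e$
with $0\leq e<q$ and
\begin{equation}\label{eq:e}
e\leq2\qquad\text{or}\qquad p\mid e.
\end{equation}

We have $g_\lambda v_i=\mat{[\lambda]}110v_{1-i}=(-1)^i(\lambda X+Y)^r$ in
$\sigma_{1-i}$. Hence \eqref{eq:u} gives
\begin{equation}\label{eq:error}
g\xi-\xi=\sum_{\lambda\in k}\beta(\lambda)\,g_{\lambda+\mu}v_i
=(-1)^i\sum_{j=0}^r\binom rj
\Bigl(\sum_{\lambda\in k}\beta(\lambda)\lambda^j\Bigr)X^j(\mu X+Y)^{r-j}.
\end{equation}
Let $e$ be as in \eqref{eq:e} and $0\leq j\leq r$. Since $e+j<2(q-1)$, the sum
$\sum_\lambda\lambda^{e+j}$ vanishes unless $e+j=q-1$. In that case $e\geq3$, as
$r\leq q-4$, so $p\mid e$ and $j\equiv-1\pmod p$. The last base $p$ digit of $j$
then exceeds that of $r$, and $p\mid\binom rj$ by Lucas's theorem. Thus
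$g\xi=\xi$.

\medskip\noindent\textbf{Step 2.} \textit{We have
$\Hom_I(\chi_{i-1},J_i\oplus J_{1-i})=0$.}

\medskip
By \eqref{eq:mult}, we must show that neither $\sigma_i$ nor $\sigma_{1-i}$ is a
composition factor of $Q=\Ind_I^K\chi_{i-1}$. The group $H$ has three orbits on
$K/I=\mathbb P^1(k)$, and each contributes a given character to $Q|_H$ at most
once. The two fixed points contribute $\chi_{i-1}$ and $\chi_{2-i}$, both
different from $\chi_{1-i}$. So at most one composition factor of $Q$ contains
the $H$-character $\chi_{1-i}$. By Lemma~\ref{lem:z} the weight $\sigma_{2-i}$ is
a factor, and it contains $\chi_{1-i}$ on the line $Eu_{2-i}$. The weights
$\sigma_i$ and $\sigma_{1-i}$ also contain $\chi_{1-i}$ and are not isomorphic to
$\sigma_{2-i}$, so they are not factors.

\medskip
The two steps together give $\xi=0$.
\end{proof}

\begin{remark}
For $F=\mathbb Q_p$ and $\mu\neq0$, the congruence \eqref{eq:carry} contributes
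$\lambda^{p-1}$ to $\beta(\lambda)$. The term $j=0$ of \eqref{eq:error} is then
nonzero, and the proposition fails.
\end{remark}

\section{Deformation of the action}\label{sec:deform}

\begin{proposition}\label{prop:deform}
Let $M$ be a left $D$-vector space, let $x_i\in\End_D(M)$ for $i\in\cB$, and let
$\zeta\in C^\times$. The action of $K$ on the first factor of
$\Omega=J\otimes M$ extends to a $D$-linear action of $G$ in which $\varpi$ acts
by $\zeta^2$ and, for all $m\in M$,
\begin{equation}\label{eq:relations}
\Pi(v_i\otimes m)=v_{1-i}\otimes\zeta m\quad(i\in\cA),\qquad
S\Pi(u_i\otimes m)=v_{i-1}\otimes\zeta x_i(m)\quad(i\in\cB).
\end{equation}
\end{proposition}

\begin{proof}
Write $\Pi_0$ for the action of $\Pi$ on $J$, and put $u_i'=\Pi_0u_i$ for
$i\in\cB$. By \eqref{eq:u}, we have $gu_i'=u_i'+\bar c\,v_{1-i}$ for
$g=\mat ab{\varpi c}d\in I_1$. In particular $u_i'$ is not fixed by
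$\mat10\varpi1\in K_1$, and its image in $J/J^{K_1}$ is a nonzero
$I$-eigenvector of character $\chi_{i-1}^s=\chi_{2-i}$. These four characters
are distinct, so the four images are linearly independent. The vector $z_{i-1}$
of Lemma~\ref{lem:z} also has character $\chi_{2-i}$. As $J|_I$ is injective,
there are therefore $\nu_i\in\End_I(J)$ with
\[
\nu_i(J^{K_1})=0\qquad\text{and}\qquad\nu_i(u_j')=\delta_{ij}z_{i-1}
\qquad(i,j\in\cB).
\]

The $I$-endomorphism $\nu=\sum_i\nu_i\otimes x_i$ of $\Omega$ kills
$\Omega^{I_1}$. It therefore maps each nonzero finite-dimensional
$I$-subrepresentation onto one of smaller dimension, and so is locally
nilpotent. Hence $\theta=1+\nu$ is a $D$-linear $I$-automorphism of $\Omega$,
and it is the identity on $J^{K_1}\otimes M$. By \ref{F:amalgam} we may let
$\Pi$ act on $\Omega$ by
\[
\zeta\,\theta\,(\Pi_0\otimes1)\,\theta^{-1},
\]
whose square is $\zeta^2$. The first relation in \eqref{eq:relations} is clear.
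For the second, we have
\[
\Pi(u_i\otimes m)=\zeta\,\theta(u_i'\otimes m)
=u_i'\otimes\zeta m+z_{i-1}\otimes\zeta x_i(m).
\]
Now apply $S$. We have $Su_i'=0$ by Proposition~\ref{prop:vanishing}, and
$Sz_{i-1}=v_{i-1}$.
\end{proof}

We will apply the proposition to one-sided versions of the shifts in
\cite{Le19,Le24}. Choose a sequence $d_0=1,d_1,d_2,\dots$ in $D^\times$ which
spans $D$ over $E$, with repetitions allowed. From now on, let
$M=\bigoplus_{j\geq0}Dm_j$, and define $x,y\in\End_D(M)$ by
\[
x(m_0)=0,\qquad x(m_{j+1})=m_j,\qquad y(m_j)=d_j^{-1}d_{j+1}m_{j+1}.
\]
Thus $x$ is surjective with kernel $Dm_0$, and $y$ is injective.

\begin{lemma}\label{lem:shift}
The only nonzero $E$-subspace of $M$ stable under $x$ and $y$ is $M$.
\end{lemma}

\begin{proof}
As $x$ is locally nilpotent, such a subspace contains $dm_0$ for some
$d\in D^\times$. It then contains the vectors $x^jy^j(dm_0)=dd_jm_0$, which span
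$Dm_0$. So it contains $y^j(Dm_0)=Dm_j$ for every $j$.
\end{proof}

\section{The representation of \texorpdfstring{$\GL_2$}{GL2}}

Fix $\zeta\in C^\times$, and let $\Omega$ be given by
Proposition~\ref{prop:deform} with
\[
x_{-1}=x_0=1,\qquad x_2=\zeta^{-4}x,\qquad x_3=\zeta^{-4}y.
\]
Let $\pi\subseteq\Omega$ be the $G$-subrepresentation generated by
$\Sigma=\soc_K\Omega=\bigoplus_{i\in\cA}\sigma_i\otimes M$. It is stable under
$D$. Let $G^+\subseteq G\cap M_2(\cO)$ be the monoid generated by $K$ and $\Pi$.

\begin{theorem}\label{thm:GL2}
\begin{enumerate}
\item We have $\soc_K\pi=\Sigma$, so $\pi$ is not admissible. The central
elements $\varpi$ and $a\in\cO^\times$ act on $\pi$ by $\zeta^2$ and $\bar a$.
\item The only nonzero $G^+$-stable $E$-subspace of $\pi$ is $\pi$. In
particular, $\pi$ is irreducible.
\item We have $\End_{E[G]}(\pi)=D$.
\item For $i\in\cA$, the algebra $\cH(\sigma_i)$ acts on
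$\Hom_K(\sigma_i,\pi)=M$ with image $E[\zeta^{\pm2}]\subseteq C$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) holds because $\Sigma\subseteq\pi\subseteq\Omega$ and $\Sigma$
generates $\pi$.

For (2), put $M_i=v_i\otimes M$. For $i\in\cB$ choose $h_i\in E[K]$ with
$h_iv_i=u_i$, and put $R_i=S\Pi h_i\in E[G^+]$. By \eqref{eq:relations} we have
two cycles of maps
\begin{equation}\label{eq:cycles}
\begin{gathered}
M_2\xrightarrow{\ R_2\ }M_1\xrightarrow{\ \Pi\ }M_0
\xrightarrow{\ R_0\ }M_{-1}\xrightarrow{\ \Pi\ }M_2,\\
M_2\xrightarrow{\ \Pi\ }M_{-1}\xrightarrow{\ R_{-1}\ }M_{-2}
\xrightarrow{\ \Pi\ }M_3\xrightarrow{\ R_3\ }M_2,
\end{gathered}
\end{equation}
whose composites are $1\otimes x$ and $1\otimes y$. The map $R_2$ is surjective,
$R_3$ is injective, and the others are bijective.

Let $W\subseteq\pi$ be nonzero and $G^+$-stable. It contains a weight, so it
meets some $M_i$ nontrivially. Following injective arrows, we get
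$W\cap M_2\neq0$. Lemma~\ref{lem:shift} then gives $M_2\subseteq W$. Following
surjective arrows, we get $M_i\subseteq W$ for all $i$, so $\Sigma\subseteq W$.
Finally, $G=\varpi^{\mathbb Z}G^+$ because $\Pi^{-1}=\varpi^{-1}\Pi$, and
$\Sigma$ is stable under $\varpi^{\mathbb Z}$. Hence
$\pi=E[G^+]\Sigma\subseteq W$.

For (3), let $\phi\in\End_{E[G]}(\pi)$. It preserves $M_2$, which is the space
of $I_1$-invariants in the $\sigma_2$-isotypic part of the socle. So it
preserves the kernel $v_2\otimes Dm_0$ of $R_2$ on $M_2$, and
$\phi(v_2\otimes m_0)=v_2\otimes dm_0$ for some $d\in D$. Then $\phi-d$ is not
injective, so it is zero by (2).

For (4), note that $Sv_i=\pm\sum_\lambda(\lambda X+Y)^{r_i}=0$ for all
$i\in\cA$, since $r_i<q-1$. By \eqref{eq:relations}, the operator $T$ of
\ref{F:hecke} therefore acts by zero, while $\varpi$ acts by $\zeta^2$.
\end{proof}

\section{Induction to \texorpdfstring{$\GL_n$}{GLn}}

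Let $n\geq3$, so that $q>7$. Put $\bG=\GL_n(F)$ and $\bK=\GL_n(\cO)$, and let
$\bI_1\subseteq\bK$ be the group of matrices with upper unipotent reduction.
Let $P=L\overline N$ be the lower block triangular parabolic subgroup with Levi
factor $L=G\times\GL_{n-2}(F)$, and let $N$ be the unipotent radical of its
opposite. Write $L_0$, $N_0$ and $\overline N_0$ for the intersections with
$\bK$. We need two more standard facts, for a weight $V$ of $\bK$.

\begin{enumerate}[label=(F\arabic*),start=5]
\item\label{F:smith} The natural map $V^{N_0}\to V_{\overline N_0}$ is an
isomorphism of irreducible $L_0$-representations \cite[Lemma~2.3]{Her11}.
\item\label{F:satake} The Satake homomorphism from $\cH(V)$ to
$\cH_L(V_{\overline N_0})=\End_L(\ind_{L_0}^LV_{\overline N_0})$ is a
localization of commutative algebras. For every representation $\tau$ of $L$,
evaluation at $1$ is an $\cH(V)$-equivariant bijection
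$\Hom_{\bK}(V,\Ind_P^{\bG}\tau)\to\Hom_{L_0}(V_{\overline N_0},\tau)$. See
\cite[Proposition~2.12 and Lemma~2.14]{Her11}, and \cite{HV12} for arbitrary
$F$.
\end{enumerate}
The references work over an algebraically closed field. The statements descend
to $E$, because weights, their Hecke algebras and the Satake homomorphism are
defined over $k$. We use \ref{F:satake} only for the assertions about Hecke
eigenvalues.

Fix $\gamma\in C^\times$, and define $\psi:F^\times\to C^\times$ by
$\psi(\varpi^ja)=\gamma^j\bar a^4$ for $a\in\cO^\times$. Let $\tau$ be the
representation of $L$ on the space of $\pi$ in which $(g,h)$ acts by
$\psi(\det h)g$. Put $\rho=\Ind_P^{\bG}\tau$, with $\bG$ acting by right
translation and $D$ acting on values.

For $v\in\pi$, let $f_v\in\rho$ be the function supported on $PN_0$ and equal to
$v$ on $N_0$. For $g\in G^+$ put $\hat g=(g,1)\in L$ and
$N_g=\hat gN_0\hat g^{-1}\subseteq N_0$. The function $\hat gf_v$ is supported
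on $PN_g$ and equal to $gv$ on $N_g$. Therefore
\begin{equation}\label{eq:cell}
\sum_{u\in N_0/N_g}u\hat g\,f_v=f_{gv}\qquad(g\in G^+,\ v\in\pi).
\end{equation}

\begin{lemma}\label{lem:support}
If $V\subseteq\rho$ is a weight and $f\in V^{\bI_1}$, then $f=f_v$ with
$v=f(1)$.
\end{lemma}

\begin{proof}
Evaluation at $1$ factors through $V_{\overline N_0}$, and it is nonzero on $V$
because $\bG=P\bK$. By \ref{F:smith} it embeds the irreducible
$L_0$-representation $V^{N_0}$ in $\tau$. So
$V^{N_0}\cong\sigma_i\boxtimes\Det^4$ for some $i\in\cA$, and
$\diag([a_1],\dots,[a_n])$ acts on $f$ by $a_1^ia_2^{1-i}(a_3\cdots a_n)^4$.

Let $t_j(a)$ be the diagonal matrix with $[a]$ in position $j$ and $1$
elsewhere. Let $w$ be a permutation matrix with $f(w)\neq0$, let $j\geq3$, and
define $j'$ by $t_j(a)w=wt_{j'}(a)$. Evaluating $f$ on both sides shows that
$t_{j'}(a)$ acts on $f$ by $a^4$ for all $a\in k^\times$. Since $q-1>6$, no
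element of $\cA$ is congruent to $4$ modulo $q-1$. Hence $j'\geq3$, and so
$w\in L$. As $\bG=\bigcup_wPw\bI_1$, the function $f$ is supported on
$P\bI_1=PN_0$, and it is constant on $N_0$.
\end{proof}

\begin{theorem}\label{thm:GLn}
The representation $\rho$ is irreducible and nonadmissible, and
$\End_{E[\bG]}(\rho)=D$. It has a central character if and only if
$\zeta^2\gamma^{n-2}\in E$. It has a Hecke eigenvalue if and only if
$\zeta^2\in E$ and $\gamma\in E$.
\end{theorem}

\begin{proof}
Let $\rho'\subseteq\rho$ be a nonzero subrepresentation. The subspace
$\{v\in\pi\mid f_v\in\rho'\}$ is nonzero by Lemma~\ref{lem:support} and
$G^+$-stable by \eqref{eq:cell}. By Theorem~\ref{thm:GL2}(2) it equals $\pi$.
The groups $N_g$ with $g=\varpi^j$, $j\geq0$, form a basis of neighborhoods of
$1$ in $N$. So the $N$-translates of the functions $\hat gf_v$ span the space of
all functions in $\rho$ supported in the open cell $PN$. The translates of this
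cell cover the profinite set $P\backslash\bG$, and hence $\rho'=\rho$.

Let $\phi\in\End_{E[\bG]}(\rho)$. The vectors $v$ for which $\phi(f_v)$ has the
form $f_{v'}$ form a subspace of $\pi$. Again it is nonzero by
Lemma~\ref{lem:support} and $G^+$-stable by \eqref{eq:cell}, so it equals $\pi$.
By \eqref{eq:cell}, the map $v\mapsto v'$ commutes with $G^+$ and hence with
$G$. By Theorem~\ref{thm:GL2}(3) it is given by some $d\in D$, and then
$\phi=d$ by irreducibility.

Since $\bI_1=(\bI_1\cap P)N_0$, the map $v\mapsto f_v$ embeds the
infinite-dimensional space $\pi^{I_1}$ in $\rho^{\bI_1}$. So $\rho$ is not
admissible. The central elements $a\in\cO^\times$ and $\varpi$ act on $\rho$ by
$\bar a^{1+4(n-2)}$ and $\zeta^2\gamma^{n-2}$, which gives the assertion about
central characters.

Finally, let $V$ be a weight of $\rho$, so that
$V_{\overline N_0}\cong\sigma_i\boxtimes\Det^4$ for some $i$. By
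\ref{F:satake}, we have $\Hom_{\bK}(V,\rho)\cong M$, and the action of $\cH(V)$
extends to its localization
$\cH_L(V_{\overline N_0})=\cH(\sigma_i)\otimes\cH(\Det^4)$. A line stable under
an invertible operator is stable under its inverse, so the two algebras have
the same stable $E$-lines. The first tensor factor acts with image
$E[\zeta^{\pm2}]$ by Theorem~\ref{thm:GL2}(4). The second has a basis indexed by
the double cosets $K'hK'$ of $K'=\GL_{n-2}(\cO)$, whose members act on the
character $\psi\circ\det$ by
\[
\#(K'\backslash K'hK')\cdot\gamma^{-\operatorname{val}(\det h)}.
\]
For $h=\diag(\varpi^{\pm1},1,\dots,1)$ the number of cosets is
$\#\mathbb P^{n-3}(k)\equiv1\pmod p$. Thus $\cH_L(V_{\overline N_0})$ acts on
$M$ with image $E[\zeta^{\pm2},\gamma^{\pm1}]\subseteq C$. This ring stabilizes
an $E$-line of $M$ if and only if it equals $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
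For $n=2$ put $\rho=\pi$ and $\gamma=1$. The conclusions of
Theorem~\ref{thm:GLn} then hold by Theorem~\ref{thm:GL2}, so for every $n$ it
remains only to choose $\zeta$ and $\gamma$.

For (2a), take $(\zeta,\gamma)=(1,1)$. If there is an element
$c\in C\setminus E$, then $(c+1)^2-c^2=2c+1\notin E$, so some $t\in C$ has
$t^2\notin E$. For (2b), take $(\zeta,\gamma)=(t,1)$. For (2c), take
$(\zeta,\gamma)=(t^{n-2},t^{-2})$. Part (1) is (2b) for the field $D$ of rational
functions in one variable over $E$, which has countable dimension when $E$ is
countable.
\end{proof}

\end{document}
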